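\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\RLP}{R_{\mathrm{LP}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Ebsc}{E^{\mathrm{bsc}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{The Mismatched Reliability Function of Binary-Input Channels:\\ Exact Values at Positive Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives tight converse bounds on the error exponent of binary-input channels with a fixed, possibly suboptimal, decoding metric. The linear part of the Csisz\'ar--K\"orner expurgated exponent is shown to be the exact reliability function on an interval of positive rates, for an open set of channel--metric pairs. This set contains a neighborhood of every nontrivial matched pair with positive transition probabilities. It also contains every pair satisfying an explicit single-letter inequality, which allows a large mismatch when the channel is sufficiently noisy. Moreover, for every positive binary-input channel and positive metric with nonzero mismatch capacity, the reliability function at all rates below an explicit threshold is shown to equal that of a binary symmetric channel under maximum-likelihood decoding. The main tool is a property of all sufficiently reliable codes: outputs on which three codewords compete make an exponentially small contribution to the union bound.
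\end{abstract}

\section{Introduction}

Random coding and expurgation extend readily from maximum-likelihood (ML) decoding to decoding with an arbitrary metric. The resulting exponent is due to Csisz\'ar and K\"orner \cite{CK}. Scarlett, Peng, Merhav, Martinez and Guill\'en i F\`abregas \cite{Source} gave short derivations and dual forms of it, and showed that their analysis is exponentially tight for the constant-composition ensemble from the union bound onwards. This leaves open whether some other code does better with the same decoder.

Under ML decoding, the sphere-packing bound settles the question at high rates. It is not tight in general under mismatch, where even the capacity is unknown for binary-input channels. The expurgated exponent is known to be optimal at rate zero for a broad class of channels and metrics \cite{BGD}. To our knowledge, the mismatched reliability function has not been determined at any positive rate below capacity on any open set of channels and metrics.

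In this paper, we determine it on an interval of rates for such a set. We work below the critical rate, and show that the errors of any good code are then governed by pairs of codewords. For binary inputs, a pair of codewords sees the channel and the metric only through a single number, so the mismatched problem reduces to a matched one.

\subsection{System Setup}

The input alphabet is $\{0,1\}$, and the output alphabet $\Yc$ is finite. The channel $W(y|x)$ and the metric $q(x,y)$ are strictly positive. For a codebook $\Cc=\{\xv^{(1)},\dots,\xv^{(M)}\}$ of length $n$, we write
\[
W_m(\yv)=\prod_{i=1}^n W(y_i|x^{(m)}_i),\qquad q_m(\yv)=\prod_{i=1}^n q(x^{(m)}_i,y_i).
\]
When message $m$ is sent, an error occurs if $q_j(\Yv)\ge q_m(\Yv)$ for some $j\ne m$. The largest error probability over all messages is $p_e(\Cc)$. The reliability function is
\begin{equation}\label{eq:E}
E(R)=\sup\ \limsup_{n\to\infty}-\frac1n\log p_e(\Cc_n),
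\end{equation}
where the supremum is over all sequences of codebooks with $\liminf_n \frac1n\log|\Cc_n|\ge R$. We assume throughout that
\begin{equation}\label{eq:pos}
\sum_y\big(W(y|0)-W(y|1)\big)\log\frac{q(0,y)}{q(1,y)}>0,
\end{equation}
since the mismatch capacity is zero otherwise \cite{CN}.

\subsection{Previous Work}

Single-letter achievability results for mismatched decoding can often be improved by coding over blocks of letters \cite{CN}. This happens even for binary inputs, where a claimed converse was refuted in \cite{Counter}; see \cite{Diag} for a recent account. Upper bounds on $E(R)$ were given by Bondaschi, Guill\'en i F\`abregas and Dalai \cite{BGD} at rate zero, and by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{AG} and Somekh-Baruch \cite{SB1,SB2} at positive rates.

The closest work concerns the binary symmetric channel (BSC) with ML decoding. Litsyn \cite{Litsyn}, Barg and McGregor \cite{BM} and Burnashev \cite{Bur} bounded the error probability of a code from below through its distance distribution, and studied when the union bound has the right exponent (see also \cite{Barg}). This determined the reliability function of the BSC on an interval below the critical rate \cite{BM,Bur}, a result that we use. Those arguments rely on the fact that the decoding regions are defined by Hamming distance, which fails for a general metric.

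\subsection{Contributions}

\begin{itemize}
\item In Section \ref{sec:pair}, we associate a parameter $Z$ with each pair $(W,q)$, and define an exponent $e_Z(R)$ involving only Hamming distances.
\item In Section \ref{sec:main}, we state two converse theorems. Each gives a range of rates on which $E(R)=e_Z(R)$, and an interval on which this value is the Csisz\'ar--K\"orner exponent.
\begin{itemize}
\item Theorem \ref{thm:explicit} applies to every metric. Its range is explicit and never empty, and its interval is nonempty for sufficiently noisy channels.
\item Theorem \ref{thm:local} applies when the mismatch is small. Its interval is nonempty at every noise level.
\end{itemize}
\item In Section \ref{sec:explicit}, we prove Theorem \ref{thm:explicit}.
\item In Section \ref{sec:local}, we prove that three-way competitions are exponentially rare in every sufficiently reliable code, and deduce Theorem \ref{thm:local}. The exponential margin is what allows the metric to be perturbed with no loss in the converse.
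\end{itemize}

\subsection{Notation}

Logarithms are natural, and $h(\cdot)$ is the binary entropy function. The Hamming distance between $\xv^{(m)}$ and $\xv^{(j)}$ is $d_{mj}$. Double sums over distinct messages run over ordered pairs. The vector $\yv$ with its $i$-th entry removed is $\yv_{-i}$. For $\delta\in[0,\frac12]$, we define
\[
\varphi(\delta)=h\Big(\tfrac12\big(1-\sqrt{1-2\delta}\big)\Big).
\]

\section{Pairwise Bounds}\label{sec:pair}

For $u\in\{0,1\}$, let
\begin{equation}\label{eq:Z}
k_s(u)=\sum_y W(y|u)\Big(\frac{q(1-u,y)}{q(u,y)}\Big)^s,\qquad Z=\inf_{s\ge0}\sqrt{k_s(0)k_s(1)}.
\end{equation}
By \eqref{eq:pos}, the product $k_s(0)k_s(1)$ has a negative derivative at $s=0$. It tends to infinity with $s$, because $q(1,y)/q(0,y)$ is not constant. Thus $0<Z<1$, and the infimum is attained at some $s>0$, which we fix from now on. Define
\[
V(y|u)=\frac{W(y|u)}{k_s(u)}\Big(\frac{q(1-u,y)}{q(u,y)}\Big)^s .
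\]
The Cauchy--Schwarz inequality shows that $Z$ is at least the Bhattacharyya parameter $Z_W=\sum_y\sqrt{W(y|0)W(y|1)}$, with equality when $q=W$.

\begin{lem}\label{lem:pair}
Let $\xv^{(m)}$ and $\xv^{(j)}$ have the same composition. Then
\[
P_{mj}(\yv)=Z^{-d_{mj}}\,W_m(\yv)\big(q_j(\yv)/q_m(\yv)\big)^s
\]
is a product distribution. Its $i$-th factor is $W(\cdot|x_i^{(m)})$ if the codewords agree at $i$, and $V(\cdot|x_i^{(m)})$ otherwise. There is a constant $\kappa>0$, depending only on $(W,q)$, such that for all large $n$ the set $\mathcal E_{mj}=\{0\le\log(q_j/q_m)\le n^{2/3}\}$ satisfies $P_{mj}(\mathcal E_{mj})\ge\kappa$. Moreover,
\begin{gather}
W_m(\mathcal A)\ge e^{-sn^{2/3}}Z^{d_{mj}}P_{mj}(\mathcal A)\quad\text{for all }\mathcal A\subseteq\mathcal E_{mj},\label{eq:change}\\
\kappa e^{-sn^{2/3}}Z^{d_{mj}}\le W_m\big(\{q_j\ge q_m\}\big)\le Z^{d_{mj}}.\label{eq:pep}
\end{gather}
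\end{lem}
\begin{IEEEproof}
Each of the patterns $(0,1)$ and $(1,0)$ occurs $d_{mj}/2$ times, which gives the first claim. Under $P_{mj}$, the variable $\log(q_j/q_m)$ is a sum of $d_{mj}/2$ independent copies of a bounded nonconstant random variable. The mean of that variable is the derivative of $\log(k_s(0)k_s(1))$ at the minimizer, which is zero. The probability that the sum is nonnegative is therefore positive for every $d_{mj}$, and tends to $\frac12$ as $d_{mj}\to\infty$. By Chebyshev's inequality, the sum exceeds $n^{2/3}$ with probability $O(n^{-1/3})$. This yields $\kappa$. The bounds \eqref{eq:change}--\eqref{eq:pep} follow from the definition of $P_{mj}$.
\end{IEEEproof}

We define
\[
S_Z(\Cc)=\sum_{m\ne j}Z^{d_{mj}},
\]
and let $e_Z(R)$ be given by \eqref{eq:E} with $S_Z(\Cc_n)/|\Cc_n|$ in place of $p_e(\Cc_n)$. With $\delta=Z/(1+Z)$, we also define
\begin{gather*}
R_0(Z)=\log\frac{2}{1+Z},\qquad \Rcr(Z)=\log2-\varphi(\delta),\\
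\RLP(Z)=\min_{0\le v\le1-2\delta}\Big\{\log2+\varphi\big(\tfrac{v^2}{2}\big)-\varphi\big(\tfrac{v^2}{2}+\delta v+\delta\big)\Big\}.
\end{gather*}
The first two are the cutoff rate and the critical rate of the BSC with Bhattacharyya parameter $Z$. The third is the second linear programming bound \cite{MRRW} at relative distance $\delta$. Its objective equals $\Rcr(Z)$ at $v=0$ and has a negative slope there, so $\RLP(Z)<\Rcr(Z)$.

Let $\Ebsc_Z$ be the ML reliability function of this BSC. Burnashev \cite{Bur}, extending \cite{BM}, proved that for every $Z\in(0,1)$,
\begin{equation}\label{eq:bur}
\Ebsc_Z(R)=R_0(Z)-R,\qquad \RLP(Z)<R\le\Rcr(Z).
\end{equation}

\begin{prop}\label{prop:energy}
For all $R>0$, we have $E(R)\ge e_Z(R)\ge R_0(Z)-R$. For $R>\RLP(Z)$, we have $e_Z(R)=R_0(Z)-R$.
\end{prop}
\begin{IEEEproof}
Given a codebook, keep its most frequent composition, apply the union bound with \eqref{eq:pep}, and discard the worse half of the messages. The size and the bound change by polynomial factors, so $E\ge e_Z$. For independent uniform codewords, $S_Z/M$ has mean $(M-1)e^{-nR_0}$, so $e_Z(R)\ge R_0-R$.

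Applying the first inequality to the BSC gives $e_Z\le\Ebsc_Z$, so \eqref{eq:bur} proves the last claim for $R\le\Rcr$. Passing to a random subcode of size $M'$ multiplies $S_Z/M$ by at most $M'/M$ on average. Hence $e_Z(R)+R$ is nonincreasing, which covers the higher rates.
\end{IEEEproof}

\section{The Mismatched Reliability Function}\label{sec:main}

A joint distribution on $\{0,1\}^2$ with equal marginals is symmetric. Consequently, by \cite[Thm.~3]{Source}, the Csisz\'ar--K\"orner expurgated exponent with an optimized input distribution is
\[
\Eex(R)=\max_Q\ \min_{\substack{P_X=P_{\bar X}=Q\\ I(X;\bar X)\le R}}\Big\{\PP[X\ne\bar X]\log\frac1Z+I(X;\bar X)-R\Big\}.
\]
This depends only on $Z$, and so equals Gallager's expurgated exponent for the BSC with parameter $Z$ \cite[Ex.~10.18]{CKbook}. In particular, $\Eex(R)=R_0(Z)-R$ for $R\ge\log2-h(\delta)$, and hence for $R>\RLP(Z)$.

To state the first converse, define for $\lambda\in(0,1]$
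\begin{equation}\label{eq:G}
G(\lambda)=\max_{(P,P')}\ \max_{0\le t\le1}\ \sum_yP(y)\log\Big(1-t+t\,\frac{P'(y)}{Z^{\lambda}P(y)}\Big),
\end{equation}
where $(P,P')$ ranges over the four pairs $(W(\cdot|u),V(\cdot|u))$ and $(V(\cdot|u),W(\cdot|u))$, $u\in\{0,1\}$. Let
\[
R^\dagger=\sup_{0<\lambda\le1}\big\{\lambda R_0(Z)-G(\lambda)\big\}.
\]

\begin{thm}\label{thm:explicit}
For every pair $(W,q)$, we have $R^\dagger>0$, and $E(R)=e_Z(R)$ for $0<R<R^\dagger$. In particular,
\[
E(R)=\Eex(R)=\log\frac{2}{1+Z}-R\qquad\text{for }\ \RLP(Z)<R<R^\dagger .
\]
\end{thm}

The second converse concerns pairs $(W,q)$ close to a matched pair $(U,U)$. Here $U$ is any strictly positive binary-input channel with distinct rows. For $\rho\ge1$ and a distribution $\pi$ on $\{0,1\}$, consider the joint distribution
\begin{equation}\label{eq:Ppi}
P(x,y)\ \propto\ \pi(x)U(y|x)^{\frac1{1+\rho}}\Big(\sum_{x'}\pi(x')U(y|x')^{\frac1{1+\rho}}\Big)^{\rho}.
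\end{equation}
Let $\Gamma_\rho(U)$ be the maximum of $D(P\|P_X\times U)$ over $\pi$. It is continuous in $\rho$, and we write $\Gamma(U)=\Gamma_1(U)$.

\begin{thm}\label{thm:local}
For every such $U$ and every $\epsilon>0$, there exists $\eta>0$ with the following property. If
\begin{equation}\label{eq:near}
\Big|\log\frac{W(y|x)}{U(y|x)}\Big|\le\eta\quad\text{and}\quad\Big|\log\frac{q(x,y)}{U(y|x)}\Big|\le\eta\qquad\text{for all }x,y,
\end{equation}
then $E(R)=e_Z(R)$ for $0<R\le R_0(Z)-\Gamma(U)-\epsilon$. In particular,
\begin{equation}\label{eq:exact}
E(R)=\Eex(R)=\log\frac{2}{1+Z}-R\qquad\text{for }\ \RLP(Z)<R\le R_0(Z)-\Gamma(U)-\epsilon .
\end{equation}
\end{thm}

As $\eta\to0$ we have $Z\to Z_U$ (see \eqref{eq:ZZ} below). The next result therefore shows that, for every $U$, the interval in \eqref{eq:exact} is nonempty once $\epsilon$ and $\eta$ are small.

\begin{prop}\label{prop:gamma}
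We have $R_0(Z_U)-\Gamma(U)\ge\Rcr(Z_U)>\RLP(Z_U)$.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:gamma}.
\end{IEEEproof}

When the maximum defining $\Gamma(U)$ is attained by the uniform $\pi$, the rate $R_0(Z_U)-\Gamma(U)$ is the critical rate of $U$ with uniform inputs. Below $\RLP(Z)$, both theorems reduce the mismatched problem to the classical one, as follows.

\begin{cor}\label{cor:bsc}
If $0<R<\Rcr(Z)$ and $R$ lies in the range of Theorem \ref{thm:explicit} or Theorem \ref{thm:local}, then
\[
E(R)=\Ebsc_Z(R).
\]
At such a rate, the Csisz\'ar--K\"orner exponent is optimal for $(W,q)$ if and only if Gallager's expurgated exponent is optimal for the BSC with parameter $Z$.
\end{cor}
\begin{IEEEproof}
Apply Theorem \ref{thm:local} with $U$, $W$ and $q$ all equal to this BSC, and let $\epsilon\to0$. By Proposition \ref{prop:gamma}, this gives $\Ebsc_Z(R)=e_Z(R)$ for $R<\Rcr(Z)$.
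\end{IEEEproof}

As a numerical example, take
\[
W=\begin{bmatrix}0.4&0.4&0.1&0.1\\0.1&0.1&0.4&0.4\end{bmatrix},\qquad
\Big(\log\frac{q(0,y)}{q(1,y)}\Big)_{y}=(2,\,1,\,-1,\,-2).
\]
This is a BSC with crossover probability $0.2$ whose decoder wrongly gives double weight to a random half of the positions. We find $e^{-s}\approx0.659$, $Z\approx0.8193$, $R_0\approx0.0947$, $G(1)\approx0.0525$ and $\RLP<0.0174$. Theorem \ref{thm:explicit} gives
\[
E(R)=R_0-R\approx0.0947-R\qquad\text{for }0.018\le R\le0.042 .
\]
ML decoding achieves approximately $0.1054-R$, so no choice of codebook recovers the loss caused by the metric.

More generally, fix $q$ and let the rows of $W$ approach a common positive distribution. Then $s\to0$, and second-order expansions give $R_0\sim\frac12\log\frac1Z$ and $G(\lambda)\sim\frac{\lambda^2}{4}\log\frac1Z$. Thus $\RLP/R_0\to0$ and $R^\dagger/R_0\to\frac12$. In this limit, the interval of Theorem \ref{thm:explicit} extends from zero to half the cutoff rate, whatever the metric.

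\section{Converse for Arbitrary Metrics}\label{sec:explicit}

In this section we prove Theorem \ref{thm:explicit}. We fix a transmitted message $m$, and regard $j\mapsto P_{mj}$ as a channel whose input is the competing message. If $j$ can be decoded over this channel, then the pairwise error events contain large disjoint subsets. We decode by a threshold test in the manner of Feinstein \cite{Fein}.

\subsection{Positivity of $R^\dagger$}

For each pair in \eqref{eq:G}, the variable $T=Z^{-\lambda}P'(Y)/P(Y)-1$ with $Y\sim P$ is bounded uniformly in $\lambda$. Its mean is $O(\lambda)$, and its second moment is bounded away from zero because $P\ne P'$. We have $\log(1+tT)\le tT-bt^2T^2$ for a constant $b>0$. Hence $G(\lambda)=O(\lambda^2)$, and $R^\dagger>0$.

\subsection{Choice of a Subcode}

Let $R<R^\dagger$, choose $\lambda$ with $R<\lambda R_0-G(\lambda)$, and take any $E'>e_Z(R)$. Since $E'>R_0-R$, there exists $\epsilon>0$ with
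\begin{equation}\label{eq:slack}
G(\lambda)+\epsilon+(1-\lambda)R-\lambda E'<0 .
\end{equation}
Consider any sequence of codebooks as in \eqref{eq:E}. Removing codewords cannot increase $p_e$, so we may assume that each codebook has constant composition and that $\frac1n\log M\to R$.

By the definition of $e_Z$, for all large $n$ some message $m$ has $\sum_{j\ne m}Z^{d_{mj}}>e^{-nE'}$. Choose a minimal subcode that still contains a message with this property, the sum being taken within the subcode. Call that message $m$, and let $\mathcal J$ be the set of the other messages of the subcode. By minimality,
\begin{equation}\label{eq:minimal}
\sum_{j\in\mathcal J}Z^{d_{mj}}>e^{-nE'},\qquad \sum_{l\in\mathcal J\setminus\{j\}}Z^{d_{jl}}\le e^{-nE'}\quad\text{for all }j\in\mathcal J .
\end{equation}

\subsection{Disjoint Error Events}

For each pair $(P,P')$ in \eqref{eq:G}, let $t$ attain the inner maximum, and set
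\[
\psi_{P,P'}(y)=\Big(1-t+t\frac{P'(y)}{Z^\lambda P(y)}\Big)^{-1}.
\]
At the maximizer, the derivatives of the objective in the directions of the endpoints $0$ and $1$ are nonpositive. (These are the optimality conditions for a log-optimal portfolio \cite[Sec.~16.2]{CT}.) Together with \eqref{eq:G}, they give
\begin{equation}\label{eq:kkt}
\EE_P[\psi_{P,P'}]\le1,\qquad \EE_{P'}[\psi_{P,P'}]\le Z^\lambda,\qquad \EE_P[\log\psi_{P,P'}]\ge-G(\lambda).
\end{equation}
For $j\in\mathcal J$, let $P_i$ be the $i$-th factor of $P_{mj}$, and let $P_i'$ be the other member of $\{W(\cdot|x^{(m)}_i),V(\cdot|x^{(m)}_i)\}$. Define
\[
\mathcal D_j=\Big\{\yv:\ \prod_{i=1}^n\psi_{P_i,P_i'}(y_i)\ge e^{-n(G(\lambda)+\epsilon)}\Big\}.
\]
By \eqref{eq:kkt} and Chebyshev's inequality, $P_{mj}(\mathcal D_j)\to1$ uniformly in $j$. The distributions $P_{mj}$ and $P_{ml}$ differ in exactly $d_{jl}$ factors. Markov's inequality, \eqref{eq:kkt}, H\"older's inequality and \eqref{eq:minimal} therefore give
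\[
\sum_{l\in\mathcal J\setminus\{j\}}P_{mj}(\mathcal D_l)\le e^{n(G(\lambda)+\epsilon)}\sum_{l\in\mathcal J\setminus\{j\}}Z^{\lambda d_{jl}}\le e^{n(G(\lambda)+\epsilon)}M^{1-\lambda}e^{-n\lambda E'},
\]
which vanishes by \eqref{eq:slack}.

The sets $\mathcal A_j=(\mathcal E_{mj}\cap\mathcal D_j)\setminus\bigcup_{l\in\mathcal J\setminus\{j\}}\mathcal D_l$ are disjoint, and each lies in the error event of message $m$. For large $n$, they satisfy $P_{mj}(\mathcal A_j)\ge\kappa/2$. From \eqref{eq:change} and \eqref{eq:minimal},
\[
p_e(\Cc_n)\ge\sum_{j\in\mathcal J}W_m(\mathcal A_j)\ge\frac\kappa2\,e^{-sn^{2/3}}e^{-nE'} .
\]
Thus $E(R)\le E'$. Letting $E'\downarrow e_Z(R)$ and using Proposition \ref{prop:energy} completes the proof of Theorem \ref{thm:explicit}.

\section{Converse for Arbitrary Noise Levels}\label{sec:local}

A direct comparison of $(W,q)$ with $(U,U)$ determines $E(R)$ only up to an error that vanishes with $\eta$. To remove this error, we evaluate the pairwise terms under $(W,q)$ itself, and use the comparison only for the overlaps between them.

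\subsection{Preliminary Definitions}

Let $w=\min_{x,y}U(y|x)$. For a codebook with $M\ge3$, define
\[
L_m(\yv)=\prod_{i=1}^nU(y_i|x_i^{(m)}),\qquad f_m=\sqrt{L_m},\qquad F_{mm'}=\sum_{j\ne m,m'}f_j,
\]
and
\[
S=S_{Z_U}(\Cc)=\sum_{m\ne m'}\sum_{\yv}f_m(\yv)f_{m'}(\yv).
\]
For each $\yv$, we write $L_{(1)}\ge L_{(2)}\ge\cdots$ for the ordered likelihoods, and similarly $f_{(k)}$. The ML decision $m^*(\yv)$ is the smallest index maximizing $L_m(\yv)$. Its maximal error probability over $U$ is denoted by $p_U(\Cc)$.

\subsection{Statement of the Result}

\begin{thm}\label{thm:margin}
For every $U$ and $\epsilon>0$, there exist $c>0$ and $n_0$ such that every codebook of length $n\ge n_0$ with $p_U(\Cc)\le e^{-n(\Gamma(U)+\epsilon)}$ satisfies
\begin{equation}\label{eq:margin}
\sum_{m\ne m'}\sum_{\yv}L_m\,\one\big\{f_{m'}\ge e^{-cn}f_m,\ F_{mm'}\ge e^{-cn}f_m\big\}\le e^{-cn}S .
\end{equation}
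\end{thm}

\begin{IEEEproof}[Proof of Theorem \ref{thm:local} from Theorem \ref{thm:margin}]
Let $c$ be given by Theorem \ref{thm:margin} with $\epsilon/2$ in place of $\epsilon$. Under \eqref{eq:near}, the bound $Z\ge Z_W$ and the choice $s=\frac12$ in \eqref{eq:Z} give
\begin{equation}\label{eq:ZZ}
e^{-\eta}Z_U\le Z\le e^{2\eta}Z_U .
\end{equation}
Take $\eta<\min\{\epsilon/4,c/3\}$ small enough that $Z<1$, so that \eqref{eq:pos} holds. By Proposition \ref{prop:energy}, it suffices to show that $E(R)\le\max\{e_Z(R),\Gamma(U)+\epsilon\}$.

Suppose that $E(R)>E'>\Gamma(U)+\epsilon$. Then some sequence of codebooks as in \eqref{eq:E} has $p_e\le e^{-nE'}$ for infinitely many $n$. For such $n$, the decoder with metric $q$ has error probability at most $e^{-n(E'-\eta)}$ over $U$. The average ML error probability over $U$ is no larger. Keep the better half of the messages under ML decoding, and then the most frequent composition. For large $n$, the resulting codebook $\Cc$ satisfies the hypothesis of Theorem \ref{thm:margin}, and it still has $p_e(\Cc)\le e^{-nE'}$. Let $M$ be its size.

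Let $N_m(\yv)$ be the number of $j\ne m$ with $q_j(\yv)\ge q_m(\yv)$. Since $\one\{N\ge1\}\ge N-N\one\{N\ge2\}$, we have
\[
Mp_e(\Cc)\ge\sum_{m,\yv}W_mN_m-\sum_{m,\yv}W_mN_m\one\{N_m\ge2\}.
\]
By \eqref{eq:pep}, the first sum is at least $\kappa e^{-sn^{2/3}}S_Z(\Cc)$. By \eqref{eq:near}, we have $W_m\le e^{\eta n}L_m$, and $q_j\ge q_m$ implies $f_j\ge e^{-\eta n}f_m$. Hence \eqref{eq:margin} and \eqref{eq:ZZ} bound the second sum by $e^{(\eta-c)n}S\le e^{(2\eta-c)n}S_Z(\Cc)$.

It follows that $S_Z(\Cc)/M\le e^{-nE'+o(n)}$. The size of the codebook was reduced by a factor of at most $2(n+1)$, so $e_Z(R)\ge E'$, as required.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:margin}}

We use the following moment bound on the rank of the transmitted codeword. It is proved in Appendix \ref{app:moment}.

\begin{lem}\label{lem:moment}
Let $\rho\ge1$ and $\epsilon>0$. If $p_U(\Cc)\le e^{-n(\Gamma_\rho(U)+\epsilon)}$, then
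\[
\sum_{\yv}\sum_{k\ge2}(k-1)^\rho L_{(k)}\le\Big(\frac{(1+\rho)\log(1/w)}{\epsilon}\Big)^{1+\rho}\sum_{\yv}L_{(2)} .
\]
\end{lem}

The idea is as follows. Suppose that a third codeword is often competitive with a pair. We add noise of strength $t$ at the positions where the pair agrees. This costs $O(t^2)$ in the exponent, but benefits the third codeword by an amount linear in $t$. For small $t$, this contradicts Lemma \ref{lem:moment}. All constants below depend only on $U$ and $\epsilon$.

Let $\mu(m,m',\yv)=f_m(\yv)f_{m'}(\yv)/S$ for $m\ne m'$. Under $\mu$, the outputs are independent given $(m,m')$. They have law $U(\cdot|u)$ where both codewords equal $u$. Where the codewords differ, they have law
\[
\bar U(y)=\sqrt{U(y|0)U(y|1)}\,/\,Z_U .
\]
Let $\omega$ consist of $(m,m')$ and the outputs at the positions where the two codewords differ. Define $\xi=\log(F_{mm'}/f_m)$ and
\[
\ell_u(y)=\frac12\log\frac{U(y|1-u)}{U(y|u)},\qquad \Delta=\max_y\ell_u(y)-\min_y\ell_u(y)>0,
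\]
where $\Delta$ does not depend on $u$. Changing one output changes $\xi$ by at most $\Delta$. The bounded differences inequality \cite[Thm.~6.2]{BLM} thus gives, for $b>0$,
\begin{equation}\label{eq:mcd}
\mu\big(|\xi-\EE[\xi|\omega]|\ge bn\,\big|\,\omega\big)\le2e^{-2b^2n/\Delta^2}.
\end{equation}
For $\gamma>0$, let $\mathcal B$ be the event
\[
|\log(f_m/f_{m'})|\le\gamma n\quad\text{and}\quad\EE[\xi|\omega]\ge-\gamma n,
\]
which is determined by $\omega$. We claim that for some $\gamma>0$ and all large $n$,
\begin{equation}\label{eq:claim}
\mu(\mathcal B)\le e^{-\gamma n}.
\end{equation}
In Steps 1--3 we assume the contrary, and write $\nu=\mu(\cdot|\mathcal B)$. The value of $\gamma$ is fixed in Step 3.

\subsubsection*{Step 1 (An exponential moment)}
Choose $\rho>1$ with $\Gamma_\rho(U)\le\Gamma(U)+\epsilon/2$, and let $\theta=1-1/\rho$. Put $F=\sum_jf_j$, and note that
\[
F\sum_{k\ge2}f_{(k)}=F^2-f_{(1)}F\le\sum_{m\ne m'}f_mf_{m'} .
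\]
By H\"older's inequality, Lemma \ref{lem:moment} and the bound $\sum_{\yv}L_{(2)}\le S$, we have
\begin{align*}
\sum_{m\ne m'}\sum_{\yv}\min\{f_m,f_{m'}\}^{2-\theta}F_{mm'}^\theta
&\le2\sum_{\yv}\sum_{k\ge2}(k-1)f_{(k)}^{2-\theta}F^\theta\\
&=2\sum_{\yv}\sum_{k\ge2}\big(f_{(k)}F\big)^\theta\big((k-1)^\rho L_{(k)}\big)^{1-\theta}\ \le\ KS
\end{align*}
for a constant $K$. On $\mathcal B$, the summand on the left is at least $e^{-\gamma n}f_mf_{m'}e^{\theta\xi}$. Since $\mu(\mathcal B)>e^{-\gamma n}$, we obtain
\begin{equation}\label{eq:mgf}
\EE_\nu\big[e^{\theta\xi}\big]\le Ke^{2\gamma n}.
\end{equation}

\subsubsection*{Step 2 (Location of the third codeword)}
Given $(m,m',\yv)$, draw $J\ne m,m'$ with probability $f_J/F_{mm'}$.\linebreak Define
\[
C=\{i:\ x^{(m)}_i=x^{(m')}_i\ne x^{(J)}_i\}.
\]
We show that $C$ has linear size.

Two codewords at distance $d$ force $2p_U(\Cc)\ge w^d$. For large $n$, all distances are therefore at least $\delta_0n$, where $\delta_0=\epsilon/(2\log(1/w))$. Let $v=\min_u\|U(\cdot|u)-\bar U\|_1\in(0,2]$ and $\zeta=v\delta_0/18$.

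For a set $I$ of positions, let $T_I\in\mathbb R^{\Yc}$ count the output symbols on $I$. Two codewords split the positions into four classes according to their letters. Call $(m,m',\yv)$ \emph{typical} if each class $I$ satisfies $\|T_I-|I|P\|_1\le\zeta n$, where $P$ is the output law on that class under $\mu$. By Hoeffding's inequality, atypical triples have $\mu$-probability at most $8|\Yc|e^{-2\zeta^2n/|\Yc|^2}$.

Let $\mathcal H=\{\max\{f_m,f_{m'}\}\le e^{3\gamma n}F_{mm'}\}$. By \eqref{eq:mcd} and the definition of $\mathcal B$, we have $\nu(\mathcal H)\to1$. On $\mathcal H$, we have $\sum_{l\ne m}f_l\le2e^{3\gamma n}F_{mm'}$. Thus, for every $(m,j,\yv)$ with $j\ne m$,
\[
\sum_{m'\ne m,j}\frac{f_mf_{m'}}{S}\cdot\frac{f_j}{F_{mm'}}\,\one\{\mathcal H\}\le2e^{3\gamma n}\mu(m,j,\yv).
\]
That is, under $\mu$ restricted to $\mathcal H$, the law of $(m,J,\Yv)$ is at most $2e^{3\gamma n}\mu$. The same holds for $(m',J,\Yv)$. Conditioning on $\mathcal B$ costs a further factor $e^{\gamma n}$. Hence, provided that
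\begin{equation}\label{eq:gam1}
2\gamma<\zeta^2/|\Yc|^2,
\end{equation}
the triples $(m,m',\Yv)$, $(m,J,\Yv)$ and $(m',J,\Yv)$ are all typical with $\nu$-probability tending to one.

Suppose that all three are typical. Let $O_u$, $B_u$ and $C_u$ be the sets of positions at which $(x_i^{(m)},x_i^{(m')},x_i^{(J)})$ equals $(u,u,u)$, $(u,1-u,u)$ and $(u,u,1-u)$ respectively. Then $O_u\cup C_u$ is a class of $(m,m')$, and $O_u\cup B_u$ is a class of $(m,J)$; both have law $U(\cdot|u)$. The set $B_u\cup C_{1-u}$ is a class of $(m',J)$ with law $\bar U$. The triangle inequality gives
\[
\big\|T_{B_u}-|B_u|U(\cdot|u)\big\|_1\le2\zeta n+2|C_u|,\qquad
\big\|T_{B_u}-|B_u|\bar U\big\|_1\le\zeta n+2|C_{1-u}|,
\]
and so $v|B_u|\le3\zeta n+2|C|$. Therefore
\[
\delta_0n\le d_{m'J}=|B_0|+|B_1|+|C|\le\frac6v\big(\zeta n+|C|\big),
\]
which means that $|C|\ge2\zeta n$. We conclude that $\EE_\nu|C|\ge\zeta n$ for large $n$.

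\subsubsection*{Step 3 (Adding noise)}
Let $y_u^+$ maximize $\ell_u$. At each position where $\xv^{(m)}$ and $\xv^{(m')}$ agree, with common letter $u$, replace $Y_i$ by $y_u^+$ with probability $t$, independently of everything else. Let $\Yv'$ be the result, and let $\nu_t$ be the law of $(m,m',\Yv')$. This operation leaves $\omega$ unchanged. Under $\nu$, the affected outputs are still independent given $\omega$, with laws $U(\cdot|u)$. Bounding each divergence by the $\chi^2$-divergence gives $D(\nu_t\|\nu)\le nt^2/w$.

Write $u_i=x_i^{(m)}$. By the definition of $J$,
\[
\xi(\Yv')-\xi(\Yv)=\log\EE_J\exp\Big(\sum_{i\in C}\big(\ell_{u_i}(Y_i')-\ell_{u_i}(Y_i)\big)\Big),
\]
so Jensen's inequality yields
\begin{equation}\label{eq:resp}
\EE_{\nu_t}[\xi]\ge\EE_\nu[\xi]+t\sum_{i=1}^n\EE_\nu\Big[\one\{i\in C\}\big(\ell_{u_i}(y_{u_i}^+)-\ell_{u_i}(Y_i)\big)\Big].
\end{equation}
Fix $\omega$, a position $i$ where the pair agrees, and $\Yv_{-i}$. The probability of $\{i\in C\}$ given $Y_i=y$ has the form
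\[
\frac{\alpha e^{\ell_{u_i}(y)}}{1-\alpha+\alpha e^{\ell_{u_i}(y)}},
\]
with $\alpha\in[0,1]$ not depending on $y$. It varies with $y$ by a factor of at most $e^\Delta$. The symbol minimizing $\ell_{u_i}$ has probability at least $w$, so the $i$-th expectation in \eqref{eq:resp} is at least $w\Delta e^{-\Delta}\nu(i\in C)$. With $a=w\Delta e^{-\Delta}\zeta$, Step 2 gives $\EE_{\nu_t}[\xi]\ge(at-\gamma)n$.

Take $t=\theta aw/2$, which is less than one. The variational formula for divergence gives
\[
\log\EE_\nu\big[e^{\theta\xi}\big]\ge\theta\,\EE_{\nu_t}[\xi]-D(\nu_t\|\nu)\ge\Big(\frac{\theta^2a^2w}{4}-\gamma\Big)n .
\]
Now fix $\gamma<\theta^2a^2w/12$ satisfying \eqref{eq:gam1}. This contradicts \eqref{eq:mgf} for large $n$, which proves \eqref{eq:claim}.

\subsubsection*{Step 4 (Conclusion)}
Let $c=\frac13\min\{\gamma,\gamma^2/(2\Delta^2)\}$, and write $L_m=S\,\mu(m,m',\yv)f_m/f_{m'}$ in \eqref{eq:margin}. The terms with $f_{m'}>e^{\gamma n}f_m$ contribute at most $e^{-\gamma n}S$. In the remaining nonzero terms, we have $f_m/f_{m'}\le e^{cn}$, and either $\mathcal B$ holds or $\xi-\EE[\xi|\omega]\ge\gamma n/2$. By \eqref{eq:claim} and \eqref{eq:mcd}, these terms contribute at most $3e^{-2cn}S$. This proves \eqref{eq:margin} for large $n$, and hence Theorem \ref{thm:margin}.

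\section{Discussion and Conclusion}

We have shown that the Csisz\'ar--K\"orner exponent is the mismatched reliability function on an interval of positive rates, for an open set of binary-input channels and metrics. For every positive binary-input pair, the low-rate problem is the same as that of a BSC with ML decoding.

The results do not determine $E(R)$ at all rates. By Corollary \ref{cor:bsc}, doing so at low rates requires solving the open problem for the BSC. The endpoint $\RLP$ enters only through \eqref{eq:bur}, so any extension of that formula would lower it; the recent improvements of the linear programming bounds (e.g., \cite{AlG}) may be useful here. We make no claim at rates near capacity. The radius $\eta$ in Theorem \ref{thm:local} can be computed from the proof, but it is small.

The restriction to binary inputs has a structural reason. With three or more letters, two codewords of the same composition can have an asymmetric joint type. Appendix \ref{app:nonbinary} shows that whenever the dominant joint type is asymmetric, the linear part of the Csisz\'ar--K\"orner exponent is not optimal, however small the mismatch.

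\appendix

\subsection{Proof of Lemma \ref{lem:moment}}\label{app:moment}

Let $g_m=L_m^{1/(1+\rho)}$, $\Phi=\sum_{m\ne m^*}g_m$ and $A=\sum_{\yv}\Phi^{1+\rho}$. Since $(k-1)g_{(k)}\le\Phi$, the left-hand side in the lemma is at most $A$. Consider the probability distribution
\[
\sigma(m,\yv)=\frac1A\,g_m(\yv)\Phi(\yv)^\rho\,\one\{m\ne m^*(\yv)\}.
\]
Given $m$, it is supported on the ML error event of $m$, so $D(\sigma(\cdot|m)\|L_m)\ge\log(1/p_U(\Cc))$. We average over $m$ and use $H(\Yv|m)\ge\sum_iH(Y_i|\Yv_{-i},m)$. This is the tensorization step of the entropy method \cite[Ch.~4]{BLM}, and it gives
\begin{equation}\label{eq:tensor}
n\big(\Gamma_\rho(U)+\epsilon\big)\le\sum_{i=1}^nD_i(\sigma),\qquad
D_i(\sigma)=\EE_\sigma\big[-\log U(Y_i|x_i^{(m)})\big]-H_\sigma(Y_i|\Yv_{-i},m).
\end{equation}
The functional $D_i$ is convex, and is at most $\log(1/w)$ on every distribution.

Fix $i$ and $\yv_{-i}$, and write $g_m(\yv)=b_mU(y_i|x_i^{(m)})^{1/(1+\rho)}$, where $b_m$ depends only on $\yv_{-i}$. For each $u\in\{0,1\}$, mark the smallest index maximizing $b_m$ among the messages with $x_i^{(m)}=u$, if there are any. Whatever the value of $y_i$, the message $m^*(\yv)$ is marked, and at most one other message is marked. The sum $\tilde\Phi$ of $g_m$ over the unmarked messages therefore satisfies
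\[
\Phi-g_{(2)}\le\tilde\Phi\le\Phi .
\]
Define $\tilde\sigma(m,\yv)=A^{-1}g_m\tilde\Phi^\rho\,\one\{m\text{ unmarked}\}$. Then $\tilde\sigma\le\sigma$ pointwise. By H\"older's inequality, the missing mass $\tau$ satisfies
\begin{equation}\label{eq:tau}
\tau=\frac1A\sum_{\yv}\big(\Phi^{1+\rho}-\tilde\Phi^{1+\rho}\big)\le\frac{1+\rho}{A}\sum_{\yv}g_{(2)}\Phi^\rho\le(1+\rho)\Big(\frac1A\sum_{\yv}L_{(2)}\Big)^{\frac1{1+\rho}} .
\end{equation}

Suppose that $\tau<1$, normalize $\tilde\sigma$, and condition on $\yv_{-i}$. Then $Y_i$ depends on $m$ only through $x_i^{(m)}$. The pair $(x_i^{(m)},Y_i)$ has the law \eqref{eq:Ppi}, with $\pi(u)$ proportional to the sum of $b_m$ over the unmarked messages with $x_i^{(m)}=u$. Hence $D_i(\tilde\sigma/(1-\tau))\le\Gamma_\rho(U)$. By convexity,
\[
D_i(\sigma)\le\Gamma_\rho(U)+\tau\log(1/w),
\]
and this also holds if $\tau=1$. Combining it with \eqref{eq:tensor} and \eqref{eq:tau} gives
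\[
\epsilon\le(1+\rho)\log(1/w)\Big(\frac1A\sum_{\yv}L_{(2)}\Big)^{\frac1{1+\rho}},
\]
which is the required bound on $A$.

\subsection{Proof of Proposition \ref{prop:gamma}}\label{app:gamma}

Write $z=Z_U$. By continuity and relabeling of the inputs, it suffices to treat $\pi\propto(1,t)$ with $0<t\le1$. Let $(X,Y)$ have the law \eqref{eq:Ppi} with $\rho=1$, and let $X'$ be a conditionally independent copy of $X$ given $Y$. With $N=1+2zt+t^2$, we have
\[
p=\PP[X=1]=\frac{t(t+z)}{N},\qquad \delta=\PP[X\ne X']=\frac{2zt}{N}.
\]
The ratio $P(y|x)/U(y|x)$ equals $1/((1+zt)P(x|y))$ for $x=0$, and $1/((1+z/t)P(x|y))$ for $x=1$. Therefore
\[
D(P\|P_X\times U)=H(X|Y)-\chi(t),\qquad \chi(t)=(1-p)\log(1+zt)+p\log(1+z/t).
\]
With $r=\sqrt{1-2\delta}$, we have $\varphi'(\delta)=\artanh(r)/r$. This is increasing in $r$, so $\varphi$ is concave. Since $h(a)=\varphi(2a(1-a))$, Jensen's inequality gives $H(X|Y)\le\varphi(\delta)$, a bound that is also noted in \cite{AlG}.

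It remains to maximize $\varphi(\delta)-\chi$ over $t$. Let $r'=(1-t^2)/(1+2t/z+t^2)$. Differentiation gives
\[
\frac{dp}{dt}=\frac{z+2t+zt^2}{N^2},\qquad \frac{d\delta}{dt}=2r'\frac{dp}{dt},\qquad
\frac{d\chi}{dt}=\frac{dp}{dt}\log\frac{1+z/t}{1+zt}=2\artanh(r')\frac{dp}{dt}.
\]
Thus, for $t<1$,
\[
\frac{d}{dt}\big(\varphi(\delta)-\chi\big)=2r'\frac{dp}{dt}\Big(\frac{\artanh r}{r}-\frac{\artanh r'}{r'}\Big).
\]
Now $r^2N^2=(1+t^2)^2-4z^2t^2\ge(1-t^2)^2$, so $r\ge(1-t^2)/N\ge r'$. The derivative is therefore nonnegative, and the maximum is at $t=1$. Its value is $\varphi(z/(1+z))-\log(1+z)=R_0(z)-\Rcr(z)$. The strict inequality in the proposition was shown in Section \ref{sec:pair}.

\subsection{Larger Input Alphabets}\label{app:nonbinary}

Let $W$ and $q$ be positive on an arbitrary finite input alphabet, and restrict the alphabet to the support of an input distribution $Q$. The linear part of the Csisz\'ar--K\"orner exponent is $D^*-R$. Here $D^*$ is the minimum of $D(P_{X\bar XY}\|Q\times Q\times W)$ subject to $P_X=P_{\bar X}=Q$ and $\EE[\log q(\bar X,Y)]\ge\EE[\log q(X,Y)]$. Let $P^*$ be the minimizer. The following observation uses the product-channel construction of \cite{CN}.

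\begin{prop}
If $P^*_{X\bar X}$ is not symmetric, then there exists $c>0$ such that $E(R)\ge D^*+c-R$ for all $R>0$.
\end{prop}
\begin{IEEEproof}
By Lagrange duality, $P^*_{X\bar X}(x,\bar x)=Q(x)Q(\bar x)K(x,\bar x)$, where
\[
K(x,\bar x)=e^{D^*+a(x)+b(\bar x)}\sum_yW(y|x)\Big(\frac{q(\bar x,y)}{q(x,y)}\Big)^{s}
\]
for some $s\ge0$ and functions $a,b$ with zero mean under $Q$. As an operator on $L^2(Q)$, the kernel $K$ and its adjoint fix the constants.

Since $K$ is not symmetric, some complex function $\phi$ with zero mean has $\langle\phi,K\phi\rangle\notin\mathbb R$. Choose $k\ge2$ with $\operatorname{Re}\,\langle\phi,K\phi\rangle^k<0$. Then either the real or the imaginary part of $\phi^{\otimes k}$, say $g$, satisfies $\langle g,K^{\otimes k}g\rangle<0$. For small $t>0$, the function $Q_k=Q^{\otimes k}(1+tg)$ is a distribution whose one-letter marginals equal $Q$. The mean of $K^{\otimes k}$ under $Q_k\times Q_k$ is $1+t^2\langle g,K^{\otimes k}g\rangle$, which equals $e^{-kc}$ for some $c>0$.

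Apply \cite[Thm.~5]{Source} with $\rho=1$ to the $k$-fold product channel, using the input distribution $Q_k$ and the auxiliary costs $\sum_ia(x_i)$ and $\sum_ib(x_i)$. This gives the exponent $D^*+c-R$ per letter.
\end{IEEEproof}

\end{document}
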